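# Sharp criteria and exponential rigidity for switched random walk polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahler and Obermaier gave a sufficient condition for a random walk polynomial sequence and its switched sequence both to have nonnegative linearization. We replace it by the weakest possible condition of the same form, with an initial inequality that is necessary and sufficient. We also prove a converse: in every example other than the Chebyshev polynomials, the recurrence coefficients approach $\{0,1\}$ at least at a universal exponential rate. In particular, every such example has a discrete orthogonality measure. Finally, we determine exactly which asymptotic geometric ratios occur.

## 1. Known and new results

A *random walk polynomial sequence* (RWPS) is given by
$$P_0=1,\qquad P_1=x,\qquad xP_n=a_nP_{n+1}+c_nP_{n-1},\qquad a_n=1-c_n\in(0,1)\quad(n\ge1).$$
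We put $a_0=1$ and $c_0=0$. The sequence has *property (P)* if all coefficients in $P_mP_k=\sum_l g(m,k;l)P_l$ are nonnegative. The *switched* sequence $\widetilde P$ is obtained by exchanging $a_n$ and $c_n$ for $n\ge1$.

To a sequence $s=(s_n)_{n\ge1}$ in $(0,\frac12)$ we attach the RWPS with
$$c_n=1-s_n\quad(n\text{ odd}),\qquad c_n=s_n\quad(n\text{ even}).\tag{1}$$
Call $s$ **admissible** if both $P$ and $\widetilde P$ have property (P). All sequences $s$ below take values in $(0,\frac12)$.

### Previous results

Lasser and Obermaier [LO] proved the following (see [KO, Theorem 1.1]). If $P$ and $\widetilde P$ both have (P), then either $P$ is the Chebyshev sequence $c_n\equiv\frac12$ or, after switching if necessary, $P$ has the form (1). So the problem is to describe the admissible sequences.

Kahler and Obermaier [KO, Theorem 2.1] found the first ones, using a criterion of Młotkowski and Szwarc [MS]. They proved that $s$ is admissible if
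$$s_1<(1-s_1)(1-s_2)\qquad\text{and}\qquad s_n\ge4s_{n+1}+2s_{n+2}\quad(n\ge1).\tag{KO}$$
They also showed that these particular examples have discrete measures. I know of no later improvement. The recent criterion of Polzer [Po] concerns finite systems.

### New results

Define
$$v_0=1,\qquad v_1=\frac1{1-s_1},\qquad (1-s_n)v_n=1+\frac{s_n(1-s_{n-1})}{s_{n-1}}\,v_{n-2}\quad(n\ge2).\tag{2}$$

**Theorem A (sharp criterion).** *Suppose that for all $n\ge1$*
$$s_n\ge2s_{n+1}+s_{n+2}\qquad\text{and}\qquad s_n\ge v_{n-1}(s_{n+1}+s_{n+2}).\tag{H}$$
*Then $s$ is admissible if and only if*
$$s_1\le(1-s_1)(1-s_2)+s_2s_3.\tag{I}$$
*In particular:*

* *(a) If $s_n\ge2s_{n+1}+2s_{n+2}$ for all $n$, then $s$ is admissible if and only if (I) holds.*
* *(b) If $s_1\le\sqrt2-1$ and $s_{n+1}\le(\sqrt2-1)s_n$ for all $n$, then $s$ is admissible.*

*Both statements are optimal:*

* *(a′) Suppose that (KO) remains sufficient when $(4,2)$ is replaced by a nonnegative pair $(A,B)$. Then every sequence with $s_n\ge As_{n+1}+Bs_{n+2}$ for all $n$ satisfies the hypothesis of (a).*
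* *(b′) For every $q>\sqrt2-1$ and every value of $s_1$, some sequence with $s_{n+1}\le qs_n$ for all $n$ is not admissible.*

**Theorem B (exponential decay is necessary).** *There is an absolute constant $q_*<1$ such that every admissible sequence satisfies $s_n\le q_*^{\,n}$ for all $n$.*

*Consequently, if an RWPS and its switched sequence both have (P), then either it is the Chebyshev sequence, or both orthogonality measures are discrete with supports accumulating only at $\pm1$.*

For the third result, write $(q;q)_p=\prod_{j=1}^p(1-q^j)$ and
$$\Phi_q(z)=\sum_{p\ge0}\frac{(-1)^pq^{p(p+1)/2}}{(q;q)_p^2}\,z^p .$$
We have $\Phi_0(1)=1$, and the alternating series test gives $\Phi_{1/2}(1)<1-2+\frac89<0$. So $q\mapsto\Phi_q(1)$ has a smallest positive zero $q_0<\frac12$. Numerically, $q_0\approx0.433$.

**Theorem C (the possible ratios).** *Let $0<q<1$. An admissible sequence with $s_{n+1}/s_n\to q$ exists if and only if $q\le q_0$.*

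For comparison, (KO) allows only ratios $q\le(\sqrt6-2)/2\approx0.225$.

The threshold $q_0\simeq0.43$ appears in work of Dhaouadi, El Kamel and Fitouhi on positivity of the $q$-cosine translation (see [DF]), which is a scaling limit of our problem. That work suggested Theorem C, but we do not use its results.

## 2. Preliminaries

Let $\mu$ be the orthogonality probability measure of an RWPS, and put
$$h(n)=\Big(\int P_n^2\,d\mu\Big)^{-1}=\prod_{j=1}^n\frac{a_{j-1}}{c_j}.$$
Since $g(m,k;l)=h(l)\int P_mP_kP_l\,d\mu$, the sign of $g$ is symmetric in its three indices. It vanishes when their sum is odd.

Let $J$ be the matrix with nonzero entries $J(k,k+1)=a_k$ and $J(k,k-1)=c_k$. Then $g(m,k;l)=P_m(J)(k,l)$, and the rows of $P_m(J)$ sum to $1$. The matrix $L=J^2-I$ has entries
$$L(k,k+2)=b_k:=a_ka_{k+1},\qquad L(k,k-2)=d_k:=c_kc_{k-1},\qquad L(k,k)=-\theta_k,$$
where $d_0=d_1=0$ and $\theta_k=b_k+d_k$.

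Put $\xi=x^2-1$. Write $P_m=R_m(\xi)$ for even $m$ and $P_m=xR_m(\xi)$ for odd $m$. Then $R_m(0)=1$ and
$$b_m(R_{m+2}-R_m)=d_m(R_m-R_{m-2})+\xi R_m.\tag{3}$$
The zeros of $R_m$ are negative, so
$$R_m(\xi)=\prod_{j=1}^{\lfloor m/2\rfloor}(1+\tau_{m,j}\xi),\qquad \tau_{m,1}>\tau_{m,2}>\dots>0 .$$
Let $E_m=R_m'(0)=\sum_j\tau_{m,j}$. By (3), the zeros of $R_m$ and $R_{m-2}$ interlace. Hence $\tau_{m,j+1}<\tau_{m-2,j}$, and
$$\sum_{l\ge j}\tau_{m,l}\le E_{m-2j+2}.\tag{4}$$

For $m\ge2$ put $\gamma_m=E_m-E_{m-2}$ and $u_m=d_m\gamma_m$. Define $F_m$ by $R_m-R_{m-2}=\gamma_m\xi F_m$. Then $F_2=F_3=1$, and (3) gives
$$b_m\gamma_{m+2}=1+u_m,\qquad (1+u_m)F_{m+2}=R_m+u_mF_m.\tag{5}$$
Thus $F_m$ is a convex combination of $R_{m-2},R_{m-4},\dots$.

With $\Delta_n=P_{n+1}'(1)-P_n'(1)$ we have $a_n\Delta_n-c_n\Delta_{n-1}=1$ and $2\gamma_{n+1}=\Delta_n+\Delta_{n-1}$. Eliminating $\Delta$ yields
$$a_1\gamma_2=1,\qquad a_{n+1}\gamma_{n+2}=1+c_n\gamma_{n+1}.\tag{6}$$

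### Blocks

Fix $s$. Except in Section 4, $P$ now denotes *either* of the two sequences attached to $s$.

If $c_i=s_i$, we call $\{i,i+1\}$ *block $i$*. The labels $i\ge1$ are even for (1) and odd for its switch. Every $m\ge2$ lies in exactly one block. For a label $i$, with $s_0=1$,
$$b_i=s_{i+1}(1-s_i),\quad d_i=s_i(1-s_{i-1}),\quad b_{i+1}=s_{i+1}(1-s_{i+2}),\quad d_{i+1}=s_i(1-s_{i+1}).\tag{7}$$
Put $S_i=s_i+s_{i+1}$. If $s$ is decreasing, then $\theta_k\le S_i$ for all $k\ge i$.

For labels $i\ge2$, induction using (2) and (6) gives
$$\gamma_i=\frac{v_{i-2}}{s_{i-1}},\qquad (1-s_i)\gamma_{i+1}=1+(1-s_{i-1})\gamma_i.\tag{8}$$
Also, for $q<1$ and $K\ge1/(1-q)$,
$$s_n\le qs_{n-1}\ \text{ and }\ v_{n-2}\le K\quad\Longrightarrow\quad v_n\le K,\tag{9}$$
because then $(1-s_n)v_n\le1+(q-s_n)K\le(1-s_n)K$.

The next lemma compares zeros with later diagonal entries, an idea from [MS]. Our gain comes from using this comparison only between different blocks.

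**Lemma 1.** *Let $s$ be decreasing. Suppose that $E_mS_{i+2}\le1$ whenever $m\ge2$ lies in block $i$. For such $m$ and for $k\ge i+2$, row $k$ of $R_m(L)$ is the final distribution of a Markov chain that starts at $k$ and uses $I+\tau_{m,j}L$ at step $j$.*

*Consequently, a linearization coefficient can be negative only if its three indices lie in one block.*

*Proof.* Before step $j$, the position is some $l\ge k-2j+2$. By (4) and the hypothesis for $m-2j+2$,
$$\tau_{m,j}\theta_l\le E_{m-2j+2}\,S_{i-2j+4}\le1 .$$
So every row of $I+\tau_{m,j}L$ that is used is a probability vector.

Since $P_m(J)$ is $R_m(L)$ or $R_m(L)J$, its row $k$ is nonnegative. Apply this with $m$ the smallest and $k$ the largest of the three indices. The case $m\le1$ is trivial. ∎

Up to permutation, the remaining coefficients are $g(m,k;k)$, where $m$ is the even element of a block and $k$ is either element. We call these the *block coefficients*.

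## 3. Proof of Theorem A

For the sequence with odd labels, $\gamma_2=1/(1-s_1)$ and $\theta_2=s_1+s_2(1-s_1-s_3)$. Since $g(2,2;2)=1-\gamma_2\theta_2$, condition (I) says exactly that this coefficient is nonnegative. So (I) is always necessary.

Now assume (H) and (I). Then $s_{n+1}<s_n/2$ and $s_3<s_1/5<1/10$.

**Step 1: two estimates.** For $m$ in block $i\ge2$ we claim
$$\gamma_mS_i\le1.\tag{10}$$
For $m=i$, this is the second inequality in (H), by (8). For $m=i+1$, (8) and the first inequality in (H) give
$$(1-s_i)\gamma_{i+1}S_i\le S_i+1-s_{i-1}\le1-s_i .$$
Together with (I), this shows that $u_m\le\gamma_m\theta_m\le1$ for all $m\ge2$.

Next, for $m\ge2$ in any block $i$ we claim
$$E_mS_{i+2}\le\tfrac29.\tag{11}$$
For $i=1$, (I) and (H) give
$$1/E_2=1-s_1\ge s_1+\tfrac25s_2\ge\tfrac{29}5s_3+\tfrac{12}5s_4\ge\tfrac92S_3 .$$
For $i\ge2$, induction and (10) give $E_m=\gamma_m+E_{m-2}\le\frac{11}{9S_i}$; recall that $E_0=E_1=0$. Moreover,
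$$S_i\ge3s_{i+1}+s_{i+2}\ge7s_{i+2}+3s_{i+3}\ge\tfrac{11}2S_{i+2}.$$
This proves (11).

By Lemma 1, only the block coefficients remain. For $m=2$ they are $g(2,k;k)=1-\gamma_2\theta_k$. These are nonnegative by (10) or (I), or trivially if $k=1$.

**Step 2: $m\ge4$ is even, and $k\ge m$ lies in the same block $i$.** Put
$$p=R_{m-2}(L)(k,k),\qquad z=R_{m-2}(L)(k,k-2),\qquad u=u_{m-2}\le1 .$$
By Lemma 1, row $k$ of each of $R_{m-2}(L)$, $F_{m-2}(L)$ and $F_m(L)$ is a probability vector. So (5) gives
$$F_m(L)(k,k)\le\frac{p+u}{1+u},\qquad F_m(L)(k,k-2)\ge\frac z{1+u}.$$
By (10), $\gamma_m\theta_k\le1$. By (7) and (5), $\gamma_mb_{k-2}\ge\gamma_mb_{m-2}=1+u$. The $(k,k)$ entry of $R_m(L)=R_{m-2}(L)+\gamma_mF_m(L)L$ therefore satisfies
$$g(m,k;k)\ge p-\frac{p+u}{1+u}+z\ge z-\frac{1-p}2.\tag{12}$$

To bound $z$ from below, consider the chain of Lemma 1 for $R_{m-2}$, started at $k$.

* It moves at least once with probability at least $1-p$.
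* Given the time of its first move, that move goes to $k-2$ with probability $d_k/\theta_k$. By (7), $b_k/d_k\le\frac1{2(1-s_3)}\le\frac59$, so this probability is at least $\frac9{14}$.
* It then stays at $k-2$ until the end with probability at least $1-\theta_{k-2}\sum_{j\ge2}\tau_{m-2,j}$. By (4) and (11), this is at least $1-S_{i-2}E_{m-4}\ge\frac79$.

Hence $z\ge\frac9{14}\cdot\frac79(1-p)=\frac{1-p}2$, and (12) gives $g(m,k;k)\ge0$.

**Step 3: $m=i+1$ and $k=i$, with $i\ge3$ odd.** Let $T=P_{i+1}(J)$. The $(i,i+1)$ entry of $TJ=JT$ reads
$$(1-s_i)T(i,i)+s_{i+2}T(i,i+2)=(1-s_i)T(i+1,i+1)+s_iT(i-1,i+1).$$
By Step 2, $T(i+1,i+1)\ge0$. By Lemma 1 and (11),
$$T(i-1,i+1)=g(i-1,i+1;i+1)\ge1-E_{i-1}\theta_{i+1}\ge\tfrac79 .$$
The off-diagonal entries in row $i$ of $T$ are nonnegative by Lemma 1, so $T(i,i+2)\le1-T(i,i)$. Thus
$$(1-s_i-s_{i+2})\,T(i,i)\ge\tfrac79s_i-s_{i+2}>0 .$$
This proves that $s$ is admissible.

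**Parts (a) and (b).** In (a), (9) with $q=\frac12$ gives $v_n\le2$, so (H) holds. In (b), put $q=\sqrt2-1$, so that $2q+q^2=1$. Then (9) gives $v_n\le1/(1-q)=1/(q+q^2)$, so (H) holds. Condition (I) follows from $2s_1+s_2\le1$.

**Optimality.** The second inequality in (H) is sharp at every index, in the following sense.

**Lemma 2.** *Fix $n\ge1$, the numbers $s_1,\dots,s_{n-1}$, and a bounded positive sequence $(t_j)_{j\ge n}$ with $t_n<v_{n-1}(t_{n+1}+t_{n+2})$. Put $s_j=\varepsilon t_j$ for $j\ge n$. Then $s$ is not admissible for small $\varepsilon>0$.*

*Proof.* Take the sequence in which $n+1$ is a label, and let $m$ be the even element of that block. The polynomials $R_0,\dots,R_{m-2}$ do not depend on $\varepsilon$. So $F_m$ has bounded coefficients, and its constant term is $1$.

Row $m$ and column $m$ of $L$ are $O(\varepsilon)$. Hence $L^p(m,m)=O(\varepsilon^2)$ for each $p\ge2$. By (7) and (8),
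$$g(m,m;m)=1-\gamma_m\theta_m+O(\varepsilon)\longrightarrow1-v_{n-1}\frac{t_{n+1}+t_{n+2}}{t_n}<0.\qquad∎$$

For (a′), suppose that some sequence satisfies the $(A,B)$ inequalities but violates the hypothesis of (a). After a shift, write it as $t_2,t_3,\dots$ with $t_2<2(t_3+t_4)$. Choose $s_1$ so close to $\frac12$ that $t_2<v_1(t_3+t_4)$. For small $\varepsilon$, the sequence in Lemma 2 satisfies the $(A,B)$ version of (KO) and is not admissible.

For (b′), we may assume $q<1$. For the geometric sequence $s_j=s_1q^{j-1}$, (2) gives $v_j\to1/(1-q)$. Hence $v_{n-1}(q+q^2)>1$ for some $n\ge2$. Keep $s_1,\dots,s_{n-1}$ and apply Lemma 2 with $t_j=q^j$. ∎

## 4. Proof of Theorem B

In this section $s$ is admissible, $P$ is given by (1), and $\widetilde P$ is its switch.

Under (P), the matrix $P_n(J)$ is stochastic and reversible with respect to $h$. It is therefore a contraction on $\ell^2(h)$. This gives the standard bounds
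$$|P_n|\le1\ \text{ on }\operatorname{supp}\mu,\qquad|\widetilde P_n|\le1\ \text{ on }\operatorname{supp}\widetilde\mu.\tag{13}$$
We combine these two bounds into one scale-invariant inequality for spectral measures. We then show that this inequality cannot hold for a bounded nonzero two-sided Jacobi matrix with zero diagonal.

**Lemma 3.** *We have $x^2>\frac18$ on $\operatorname{supp}\mu$.*

*Proof.* Put $\lambda_n=a_{n-1}c_n$ and $\Lambda_n=\lambda_1+\dots+\lambda_n$. The monic multiple of $P_n$ is $x^n-\Lambda_{n-1}x^{n-2}+\cdots$. So $g(m,n;m+n-2)$ has the sign of $\Lambda_{m+n-1}-\Lambda_{m-1}-\Lambda_{n-1}$. The inequalities $g(2,3;3)\ge0$ and $\widetilde g(3,3;4)\ge0$ thus read
$$(1-s_2)(1-s_3)+s_3s_4\ge1-s_1,$$
$$s_2s_3+(1-s_3)(1-s_4)+s_4s_5\ge s_1+(1-s_1)(1-s_2).$$
Adding them gives
$$2s_3(1-s_2-s_4)\le s_1(1-s_2)-s_4(1-s_5)<\tfrac12(1-s_2-s_4).$$
Hence $s_3<\frac14$.

Now $P_4-1$ is a positive multiple of $(1-x^2)(\beta-x^2)$, where
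$$\beta=\Lambda_3-1=(1-s_2)(1-s_1-s_3)>\tfrac18 .$$
The claim follows from (13). ∎

Put $\sigma_1=s_1$ and $\sigma_n=s_n(1-s_{n-1})$ for $n\ge2$. Let $A$ be the symmetric Jacobi matrix on $\ell^2(\mathbb N_0)$ with zero diagonal and $A(n-1,n)=\sqrt{\sigma_n}$. Let $A'$ be its compression to $\ell^2(\{1,2,\dots\})$.

Let $\omega_n$ be the spectral measure at the basis vector $e_n$, taken for $A$ if $n$ is even and for $A'$ if $n$ is odd. Each $\omega_n$ is an even probability measure.

**Lemma 4.** *For $n\ge1$ and every open interval $U$ of length $2\delta\le\frac1{32}$,*
$$\sigma_n\,\omega_{n-1}(U)\,\omega_n(U)\le64\,\delta^2 .$$

*Proof.* By (7), $(d_n,b_n)=(\sigma_n,\sigma_{n+1})$ for even $n\ge2$, and $b_0=\sigma_1$. Likewise $(\widetilde d_n,\widetilde b_n)=(\sigma_n,\sigma_{n+1})$ for odd $n\ge3$, and $\widetilde b_1=\sigma_2$. So $A^2$ on the even sites is diagonally similar to $I-J^2$ on the even sites. Similarly, $A'^2$ on the odd sites is diagonally similar to $I-\widetilde J^2$ on the odd sites.

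Under the substitution $y^2=1-x^2$, the measure $d\omega_n(y)$ therefore corresponds to $h(n)P_n^2\,d\mu$ for even $n$, and to $\widetilde h(n)\widetilde P_n^2\,d\widetilde\mu$ for odd $n$. Since $\widetilde h(1)=1/s_1$, (13) gives
$$\omega_n\le h(n)\,\omega_0\quad(n\text{ even}),\qquad(1-y^2)\,\omega_n\le s_1\widetilde h(n)\,\omega_1\quad(n\text{ odd}).$$

If $\omega_0(U)=0$, the lemma follows. Otherwise, by Lemma 3, $U$ contains a point with $y^2<\frac78$, and so $1-y^2\ge\frac1{16}$ throughout $U$.

For even $n$, the product formula for $h$ gives $h(n)\widetilde h(n+1)=1/\sigma_{n+1}$ and, if $n\ge2$, $h(n)\widetilde h(n-1)=1/\sigma_n$. Hence for every $n\ge1$,
$$\sigma_n\,\omega_{n-1}(U)\,\omega_n(U)\le16\,s_1\,\omega_0(U)\,\omega_1(U).$$

Let $w_j=\int(y-z)^{-1}d\omega_j(y)$, where $\operatorname{Re}z$ is the midpoint of $U$ and $\operatorname{Im}z=\delta$. Then $\omega_j(U)\le2\delta\operatorname{Im}w_j$. The Schur complement formula $-1/w_0=z+s_1w_1$ gives
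$$s_1\operatorname{Im}w_1\le\frac{\operatorname{Im}w_0}{|w_0|^2}\le\frac1{\operatorname{Im}w_0}.$$
So $s_1\omega_0(U)\omega_1(U)\le4\delta^2$. ∎

The next proof uses two standard tools of spectral theory: right limits and IMS localization.

**Lemma 5.** *There is an absolute integer $N$ with the following property. For every admissible $s$ and every $k>N$, there is $j$ with $|j-k|\le N$ and $s_j>2s_k$.*

*Proof.* Suppose not. For each $N$, choose an admissible $s$ and an index $k>N$ with $s_j\le2s_k$ for $|j-k|\le N$. Along a subsequence,
$$\sigma_{k+n}/s_k\to\beta_n\in[0,2]\quad\text{for every }n\in\mathbb Z,\qquad\beta_0\ge\tfrac12 .$$
Let $B$ be the symmetric tridiagonal matrix on $\ell^2(\mathbb Z)$ with zero diagonal and $B(n-1,n)=\sqrt{\beta_n}$. Let $\pi_n$ be its spectral measure at $e_n$.

Every moment of the rescaled measure $\omega_{k+n}(\sqrt{s_k}\,\cdot\,)$ converges to the corresponding moment of $\pi_n$. Since $\pi_n$ has compact support, these measures converge weakly. The inequality in Lemma 4 is invariant under this rescaling. By the portmanteau theorem,
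$$\beta_n\,\pi_{n-1}(U)\,\pi_n(U)\le64\,\delta^2\tag{14}$$
for every open interval $U$ of length $2\delta\le\frac1{32}$.

The spectrum of $B$ is symmetric, so its maximum is $\eta=\|B\|>0$. For a large integer $M$ put $\delta=4\eta/M^2$. Let $\Pi$ be the spectral projection of $B$ for $(\eta-\delta,\eta+\delta)$. By Cauchy–Schwarz and (14),
$$(\eta-\delta)\|\Pi e_n\|^2\le\langle\Pi Be_n,\Pi e_n\rangle\le\Big(\sqrt{\beta_n}\,\|\Pi e_{n-1}\|+\sqrt{\beta_{n+1}}\,\|\Pi e_{n+1}\|\Big)\|\Pi e_n\|\le16\delta .$$
Therefore
$$\|\Pi e_n\|^2\le128/M^2\qquad(n\in\mathbb Z).\tag{15}$$

Let $\chi$ be the function $\max(M-|n|,0)$, normalized in $\ell^2(\mathbb Z)$. Then
$$\kappa:=\sum_n\chi(n)\chi(n-1)=1-\tfrac12\sum_n\big(\chi(n)-\chi(n-1)\big)^2\ge1-\frac3{2M^2}.$$
For a unit vector $f$ put $f_j(n)=\chi(n-j)f(n)$. Then $\sum_j\|f_j\|^2=1$ and $\sum_j\langle Bf_j,f_j\rangle=\kappa\langle Bf,f\rangle$.

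Take $\langle Bf,f\rangle$ close to $\eta$ and normalize a suitable $f_j$. This gives a unit vector $\varphi$, supported on at most $2M$ sites, with
$$\langle(\eta-B)\varphi,\varphi\rangle\le2\eta/M^2=\delta/2 .$$
By Markov's inequality, $\|\Pi\varphi\|^2\ge\frac12$. But Cauchy–Schwarz and (15) give
$$\|\Pi\varphi\|^2\le\sum_{n\in\operatorname{supp}\varphi}\|\Pi e_n\|^2\le256/M .$$
This is a contradiction for large $M$. ∎

Starting from an index $n$, Lemma 5 can be applied $\lceil n/N\rceil-1$ times in succession. Each application more than doubles the value of $s$, and all values are below $\frac12$. Hence $s_n\le2^{-n/N}$, and we may take $q_*=2^{-1/N}$.

For the last assertion of Theorem B, the theorem of Lasser and Obermaier reduces every non-Chebyshev example to an admissible $s$. By (7), the positive operator $I-J^2$ on $\ell^2(h)$ has trace $\sum_k\theta_k<\infty$, so it is compact. The spectrum of $J$ is $\operatorname{supp}\mu$, which therefore accumulates only at $\pm1$. The same argument applies to $\widetilde\mu$. ∎

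## 5. Proof of Theorem C

Write $r_n=s_{n+1}/s_n$. Fix $n_*$, the values $s_1,\dots,s_{n_*}$, and numbers $0<\underline q\le\bar q<1$. Let $\mathcal S$ be the set of sequences with these initial values and with $r_n\in[\underline q,\bar q]$ for $n\ge n_*$.

**Lemma 6.** *Consider a sequence of pairs $(s,i)$, with $s\in\mathcal S$ and labels $i\to\infty$, such that $r_{i+l}\to q$ for each fixed $l\in\mathbb Z$. Let $m$ be the even element of block $i$. Let $k$ lie in block $i+2j$, where $j\ge0$ is fixed. Then $g(m,k;k)\to\Phi_q(q^{2j})$.*

*Proof.* Write $R_m=\sum_p\alpha_p(m)\xi^p$, so that
$$g(m,k;k)=\sum_{p\le m/2}\alpha_p(m)L^p(k,k).$$
Below, $C$ denotes constants depending only on $\mathcal S$.

*Domination.* By (9), $v_n\le C$. So (8) gives $\gamma_n\le C/s_n$ and $E_n\le C/s_n$. By (4),
$$\alpha_p(m)\le\prod_{t=1}^pE_{m-2t+2}\le C^p\prod_{t=1}^ps_{m-2t+2}^{-1}.$$
Consider a closed path of $p$ steps of $L$ based at $k$. Its departure points can be ordered so that they are at least $k,k-2,k-2,k-4,k-4,\dots$. Hence $|L^p(k,k)|\le C^p\prod_{t=1}^ps_{m-t}$. The $p$th term of the sum is therefore at most $C^p\bar q^{\,p^2/2}$ in absolute value, and we may pass to the limit termwise.

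*The coefficients.* Every subsequence has a further subsequence along which all the limits
$$f_p(l)=\lim s_{i+2l}^{\,p}\,\alpha_p(m+2l),\qquad l\in\mathbb Z,$$
exist. They satisfy $0\le f_p\le C^p$ and $f_0=1$. By (3) and (7),
$$q^{1-2p}f_p(l+1)-(1+q)f_p(l)+q^{2p}f_p(l-1)=f_{p-1}(l).$$
For $p\ge1$ the characteristic roots are $q^{2p}$ and $q^{2p-1}$, so there is at most one solution bounded on $\mathbb Z$. By induction it is the constant $f_p=q^{p^2}/(q;q)_{2p}$. Thus $s_i^p\alpha_p(m)\to q^{p^2}/(q;q)_{2p}$.

*The matrix entries.* By (7), $L^p(k,k)/s_i^p\to(-q^{2j})^pW^{2p}(0,0)$. Here $W$ is the symmetric tridiagonal matrix on $\mathbb Z$ with zero diagonal and $W(l-1,l)^2=q^l$.

The entry $W^{2p}(0,0)$ is a sum over closed $\pm1$ walks. The lowest walk has weight $q^{-p(p-1)/2}$, and replacing "down, up" by "up, down" multiplies the weight by $q$. The lattice path formula for Gaussian binomial coefficients gives
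$$W^{2p}(0,0)=q^{-p(p-1)/2}\,\frac{(q;q)_{2p}}{(q;q)_p^2}.$$
Multiplying the two limits gives the $p$th term of $\Phi_q(q^{2j})$. ∎

**Necessity.** Let $s$ be admissible with $r_n\to q$, and put $\phi_j=\Phi_q(q^j)$. By Lemma 6, $\phi_j\ge0$ for even $j\ge0$. The series defining $\Phi_q$ gives
$$\phi_{j-1}+\phi_{j+1}=(2-q^j)\phi_j,\qquad\phi_j\to1 .$$
So $\phi_j\ge0$ for all $j\ge0$. Moreover $\phi_j>0$ for $j\ge1$, since otherwise two consecutive terms, and hence all terms, would vanish.

Let $0<q'<q$ and $\psi_j=\Phi_{q'}(q'^j)$. Summing the Wronskian identity for the two recurrences gives, for $j\ge1$,
$$\psi_{j-1}\phi_j-\psi_j\phi_{j-1}=\sum_{l\ge j}(q^l-q'^l)\,\phi_l\psi_l .$$
Since $\psi_j>0$ for large $j$, downward induction gives $\psi_j>0$ for all $j\ge0$. Thus $\Phi_{q'}(1)>0$ for every $q'<q$, which means $q\le q_0$.

**Existence.** For $q\le\frac25$, take $s_n=q^n$ and use Theorem A(b). Now let $\frac25<q\le q_0$. Let $\mathcal S$ consist of the sequences with $s_1=\frac25$ and all $r_n\in[\frac25,\frac12]$.

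For $s\in\mathcal S$, (9) gives $v_n\le2$. By (8), with $s_0=1$, every $m\ge2$ in block $i$ satisfies $\gamma_m\le2/s_{i-1}$. So $E_m\le8/(3s_{i-1})$, while $S_{i+2}\le\frac3{16}s_{i-1}$. Lemma 1 applies, and only the block coefficients need to be checked.

For each $\rho\in[\frac25,q_0)$ there is an integer $N=N(\rho)$ such that the block coefficients of block $i$ are positive whenever $s\in\mathcal S$ and
$$i>N,\qquad r_i\le\rho,\qquad|r_n-r_i|\le1/N\ \text{ for }|n-i|\le N.\tag{16}$$
Indeed, counterexamples with $N\to\infty$ would have a subsequence with $r_i\to q'\le\rho$. This would contradict Lemma 6, because $\Phi_{q'}(1)>0$.

Choose $\frac25=\rho_0<\rho_1<\cdots$ tending to $q$, and increasing integers $N_j\ge N(\rho_{j+1})$. Put $n_0=3N_0+3$ and $n_{j+1}=n_j+N_{j+1}^2$. Define $r_n=\frac25$ for $n\le n_0$, set $r_{n_j}=\rho_j$, and interpolate linearly in between. Then $r_n\to q$, and every block is covered:

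* If $n_j\le i\le n_{j+1}$, then (16) holds with $N=N_j$ and $\rho=\rho_{j+1}$.
* If $N_0<i\le n_0$, then (16) holds with $N=N_0$ and $\rho=\rho_1$.
* If $i\le N_0$, the block coefficients involve only $s_n$ with $n\le2N_0+2$. They agree with those of the admissible sequence $(2/5)^n$.

Hence $s$ is admissible. ∎

## 6. What remains open

These results do not classify all admissible sequences. The constant $q_*$ comes from a compactness argument, and Theorem C shows that it cannot be smaller than $q_0$. I do not know whether $\limsup s_n^{1/n}\le q_0$ for every admissible sequence. I also have not decided whether the exactly geometric sequence $q^n$ is admissible for $\sqrt2-1<q\le q_0$.

## References

* [DF] L. Dhaouadi and A. Fitouhi, *On the Graf's addition theorem for Hahn Exton q-Bessel function*, arXiv:0707.1745.
* [KO] S. Kahler and J. Obermaier, *A new class of orthogonal polynomials*, arXiv:2603.17983.
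* [LO] R. Lasser and J. Obermaier, Theorems 4.3 and 4.4 of the paper cited as LO25 in [KO]; used here as stated in [KO, Theorem 1.1].
* [MS] W. Młotkowski and R. Szwarc, *Nonnegative linearization for polynomials orthogonal with respect to discrete measures*, Constr. Approx. 17 (2001).
* [Po] L. P. Polzer, *A log-concavity criterion for finite nonnegative linearization*, arXiv:2611.01561.
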